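\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\id{\operatorname{id}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\cop{\operatorname{cop}}
\newcommand\op{\operatorname{op}}
\newcommand\End{\operatorname{End}}
\newcommand\rk{\operatorname{rk}}

\begin{document}
\title[$R$-matrices of full rank]{$R$-matrices of full rank and Hopf algebras of odd square-free dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Natale's theorem that quasitriangular Hopf algebras of odd square-free dimension are group algebras. It takes place in the Hopf subalgebra generated by the $R$-matrix, and the trace of a Fourier transform replaces the classification of triangular Hopf algebras.
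\end{abstract}

\maketitle

\section{Introduction and main results}

The comultiplication of a quasitriangular Hopf algebra $(H,R)$, in the sense of Drinfeld, is conjugate to its opposite by the $R$-matrix $R\in H\otimes H$. Thus $H$ is cocommutative exactly when $R$ commutes with $\Delta(H)$. The element $Q=R_{21}R$ always commutes with $\Delta(H)$, so $H$ is cocommutative whenever $R$ is a power of $Q$. This last condition involves only the Hopf subalgebra $H_R$ generated by the tensorands of $R$.

All Hopf algebras below are finite dimensional, over an algebraically closed field $k$ of characteristic zero.

\smallbreak Andruskiewitsch asked whether square-free dimension forces a Hopf algebra to be semisimple \cite[Question 6.5]{A}. Natale answered this for quasitriangular Hopf algebras of odd dimension, and determined their structure \cite[Theorem 1.2]{N}.

\begin{theorem}[Natale]\label{main}
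A quasitriangular Hopf algebra $(H,R)$ of odd square-free dimension is semisimple. More precisely, there are a cyclic group $\Gamma$ and a semidirect product $G=\widehat\Gamma\rtimes F$ such that $H\simeq kG$ and
$$R=\sum_{s,t\in\Gamma}\langle s,t\rangle\, e_s\otimes e_t .$$
Here the $e_s$ are the primitive idempotents of $k\widehat\Gamma=k^\Gamma$, and $\langle\,,\,\rangle:\Gamma\times\Gamma\to k^\times$ is an $F$-invariant bicharacter such that both $\langle\,,\,\rangle$ and $\langle\,,\,\rangle\langle\,,\,\rangle^{\op}$ are non-degenerate.
\end{theorem}

The proof in \cite{N} presents $H$ as an extension of a triangular Hopf algebra, by means of Majid's transmutation and the correspondence between quotients and coideal subalgebras. It then applies the classification of triangular Hopf algebras \cite{EG3}, which rests on Deligne's theorems, and ends with a computation in a bicrossed product.

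Wu and Zhou reproved the semisimplicity assertion \cite[Theorem 6.8]{WZ}. They use induction and a splitting theorem, obtained from transmutation and cleft extensions in braided categories. Bao, Yu and Zheng \cite{BYZ} extended semisimplicity and cocommutativity to even square-free dimension, relying on the odd case. Burciu and Dong \cite{BD} gave another proof of cocommutativity when $H$ is semisimple. In both of these papers cocommutativity depends on Deligne's description of symmetric fusion categories and on de-equivariantization.

\smallbreak The proof given here uses no tensor categories, transmutation, extension theory or classification results, and no induction. Apart from the Schur--Zassenhaus theorem, it quotes only the four classical facts (F1)--(F4) stated below. It runs as follows.

\begin{enumerate}
\item The $R$-matrix has full rank on $H_R$ and on each of its Hopf algebra quotients. Applied to one cyclic quotient, this shows that $H_R$ is semisimple.
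\item On a triangular quotient of dimension $n$, the $R$-matrix defines an operator with square $n\id$ and integer trace. Hence $n$ is a perfect square, and $n=1$.
\item With no triangular quotients left, a character computation shows that $H_R$ is commutative. Then $R$ is a bicharacter on a cyclic group of odd order, and so it is a power of $Q$.
\end{enumerate}

We do not treat even dimension.

\medbreak Section \ref{qt} fixes the notation for $R$-matrices. Step (1) is carried out in Section \ref{full}. Section \ref{arith} contains the two arithmetic results behind steps (2) and (3), and Theorem \ref{main} is deduced in Section \ref{appl}. The sources of the individual arguments are indicated where they occur.

\subsection{Preliminaries and notation}
General references are \cite{Mo,Sch1}. We write $\mathcal S$ for the antipode and $\Delta(a)=a_1\otimes a_2$. The group of group-like elements of a Hopf algebra $A$ is $G(A)$.

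\smallbreak\noindent\textbf{(F1)} (Nichols--Zoeller \cite{NZ}; see \cite[Section 3.1]{Mo}.) If $C\subseteq A$ is a Hopf subalgebra, then $A$ is free over $C$ on either side. Every left coideal $M\subseteq A$ with $CM\subseteq M$ is also a free $C$-module. In particular, the dimensions of Hopf subalgebras and of Hopf algebra quotients of $A$ divide $\dim A$.

\smallbreak\noindent\textbf{(F2)} (Larson--Radford \cite{LR1,LR2}; see \cite{Sch1}.) The conditions ``$A$ is semisimple'', ``$\Tr\mathcal S^2\neq0$'' and ``$\mathcal S^2=\id$'' are equivalent. When they hold, the character $\lambda$ of the regular representation satisfies $\lambda\mathcal S=\lambda$ and is an integral:
$$\lambda(a_1)a_2=\lambda(a)1=a_1\lambda(a_2),\qquad a\in A.$$

\section{Quasitriangular Hopf algebras}\label{qt}

An \emph{$R$-matrix} for $H$ is an invertible element $R\in H\otimes H$ such that
\begin{itemize}
\item[(QT1)] $(\Delta\otimes\id)(R)=R_{13}R_{23}$,
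\item[(QT2)] $(\id\otimes\Delta)(R)=R_{13}R_{12}$,
\item[(QT3)] $R\Delta(h)=\Delta^{\cop}(h)R$ for every $h\in H$.
\end{itemize}
We write $R=R^{(1)}\otimes R^{(2)}=r^{(1)}\otimes r^{(2)}$ and $Q=R_{21}R$. By (QT3) and its flip, $Q$ commutes with $\Delta(H)$. The pair $(H,R)$ is \emph{triangular} if $Q=1\otimes1$.

The axioms say in particular that
$$f_R:H^{*\cop}\to H,\qquad f_R(p)=p(R^{(1)})R^{(2)},$$
is a Hopf algebra map. The dimension of its image is the \emph{rank} $\rk R$. As in \cite{WZ}, we say that $(H,R)$ has \emph{full rank} if $f_R$ is bijective.

\smallbreak\noindent\textbf{(F3)} (Drinfeld \cite{Dr}; see \cite[Section 10.1]{Mo}.) The element $R_{21}^{-1}$ is again an $R$-matrix, and
$$R^{-1}=(\id\otimes\mathcal S^{-1})(R),\qquad(\mathcal S\otimes\mathcal S)(R)=R.$$
The element $u=\mathcal S(R^{(2)})R^{(1)}$ is invertible, and $\Delta(u)=Q^{-1}(u\otimes u)$. The element $\gamma=u\mathcal S(u)^{-1}$ is group-like, and $\mathcal S^4$ is conjugation by $\gamma$.

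\smallbreak\noindent\textbf{(F4)} (Radford \cite{R}.) The smallest Hopf subalgebra $H_R$ with $R\in H_R\otimes H_R$ is a Hopf algebra quotient of a Drinfeld double of dimension $(\rk R)^2$.

\smallbreak The pair $(H_R,R)$ is quasitriangular. So is $(B,R_\pi)$, where $\pi:H\to B$ is a surjective Hopf algebra map and $R_\pi=(\pi\otimes\pi)(R)$. We call $(B,R_\pi)$ a \emph{quotient} of $(H,R)$. Note that $f_{R_\pi}=\pi f_R\pi^*$.

\section{$R$-matrices of full rank}\label{full}

We begin with an observation made in the proof of \cite[Lemma 5.2]{N}.

\begin{lemma}\label{minimal}
If $\dim H_R$ is square-free, then $(H_R,R)$ has full rank.
\end{lemma}

\begin{proof}
By (F4) and (F1), $\dim H_R$ divides $(\rk R)^2$. Being square-free, it divides $\rk R$. On the other hand, $\rk R\leq\dim H_R$.
\end{proof}

The next lemma is a coprimality argument of a familiar kind; compare \cite[Lemma 5.2]{N} and \cite[Lemma 3.5]{BYZ}.

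\begin{lemma}\label{quotient}
Let $(A,R)$ have full rank and square-free dimension. Then every quotient $(B,R_\pi)$ has full rank.
\end{lemma}

\begin{proof}
Write $\dim A=m\dim B$, so that $m$ is prime to $\dim B$. The Hopf subalgebra $C=f_R\pi^*(B^*)$ of $A$ has dimension $\dim B$, and $P=\pi(C)$ is the image of $f_{R_\pi}$. Put
$$\rho=(\id\otimes\pi)\Delta:A\to A\otimes B,\qquad M=\rho^{-1}(A\otimes P).$$
Since $\rho$ is a map of algebras and of left $A$-comodules, $M$ is a subalgebra and a left coideal of $A$. It contains $C$, so $\dim B$ divides $\dim M$ by (F1).

Again by (F1), $A^*$ is a free right $B^*$-module of rank $m$. Dually, $(A,\rho)\simeq(B,\Delta)^{\oplus m}$ as right $B$-comodules. As $P$ is a subcoalgebra of $B$, we have $\Delta^{-1}(B\otimes P)=P$, and hence $\dim M=m\dim P$. Therefore $\dim B$ divides $\dim P$, and $P=B$.
\end{proof}

\begin{proposition}\label{semisimple}
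Let $(A,R)$ have full rank and odd square-free dimension. Then $A$ is semisimple.
\end{proposition}

\begin{proof}
Since $f_R$ is an isomorphism, the group-like element $\gamma$ of (F3) equals $f_R(\eta)$ for some $\eta\in G(A^*)$. As $\eta$ is multiplicative and $(\mathcal S\otimes\mathcal S)(R)=R$,
$$\eta(\mathcal S(u))=\eta(\mathcal SR^{(1)})\,\eta(\mathcal S^2R^{(2)})=\eta(R^{(1)})\,\eta(\mathcal SR^{(2)})=\eta(u).$$
Thus $\eta(\gamma)=1$, and $(\eta^i\otimes\eta^j)(R)=\eta^j(\gamma^i)=1$ for all $i,j$. This says that $R_\pi=1\otimes1$ in the quotient dual to $k\langle\eta\rangle\subseteq A^*$. By Lemma \ref{quotient}, that quotient has dimension one. Hence $\eta=\epsilon$, $\gamma=1$ and $\mathcal S^4=\id$.

We conclude as in \cite{N}: the involution $\mathcal S^2$ acts on a space of odd dimension, so its trace is not zero, and (F2) applies.
\end{proof}

\section{Triangular quotients and divisibility}\label{arith}

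\emph{In this section $(A,R)$ is a semisimple quasitriangular Hopf algebra of dimension $n$, and $\lambda$ is its regular character.} By (F2), $\mathcal S^2=\id$.

\subsection{A Fourier transform}
The statement below is known as a consequence of Deligne's theorem; see \cite{EG2} and the proof of \cite[Lemma 5.1]{N}. Our proof is modelled on Schur's evaluation of Gauss sums as traces of the finite Fourier transform \cite{Su}. A related transform, built from $Q$ instead of $R$, appears in \cite{LM}.

\begin{proposition}\label{square}
If $(A,R)$ is triangular of full rank and $n$ is odd, then $n$ is a perfect square.
\end{proposition}

\begin{proof}
Triangularity means $R=R_{21}^{-1}$, which by (F3) reads
\begin{equation}\label{tri}
R^{(1)}\otimes R^{(2)}=\mathcal S(R^{(2)})\otimes R^{(1)}.
\end{equation}
Since $f_R$ is an isomorphism, $\Lambda=f_R(\lambda)$ is a two-sided integral in $A$, with $\epsilon(\Lambda)=\lambda(1)=n$. Left multiplication by $\Lambda$ is the map $a\mapsto\epsilon(a)\Lambda$, so $\lambda(\Lambda)=n$ as well. For $a\in A$,
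\begin{equation}\label{int}
\Lambda_1a\otimes\Lambda_2=\Lambda_1a_1\otimes\Lambda_2a_2\mathcal S(a_3)=\Lambda_1\otimes\Lambda_2\mathcal S(a).
\end{equation}
Define $T:A\to A$ by
$$T(a)=\lambda(aR^{(1)})\,R^{(2)}.$$
Then
\begin{align*}
T^2(a)&=\lambda(aR^{(1)})\,\lambda(R^{(2)}r^{(1)})\,r^{(2)}\\
&=\lambda(a\mathcal S(R^{(2)}))\,\lambda(R^{(1)}r^{(1)})\,r^{(2)}&&\text{by \eqref{tri}}\\
&=\lambda(a\mathcal S(\Lambda_2))\,\Lambda_1&&\text{by (QT2)}\\
&=\lambda(\mathcal S(\Lambda_2))\,\Lambda_1a&&\text{by \eqref{int} and }\mathcal S^2=\id\\
&=\lambda(\Lambda)\,a=na&&\text{by (F2).}
\end{align*}
So the eigenvalues of $T$ are $\pm\sqrt n$. Since $n$ is odd, $\Tr T$ is an odd integer multiple of $\sqrt n$.

On the other hand, the definition of $T$ and \eqref{tri} give
$$\Tr T=\lambda(R^{(2)}R^{(1)})=\lambda(R^{(1)}R^{(2)})=\lambda(u).$$
As $Q=1\otimes1$, the element $u$ is group-like by (F3). Then $\lambda(u)u=\lambda(u)1$ by (F2), so $\lambda(u)$ is $0$ or $n$. Therefore $\sqrt n$ is rational.
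\end{proof}

\subsection{Dimensions of simple modules}
Consider Drinfeld's map
$$\Phi:A^*\to A,\qquad\Phi(p)=p(Q^{(1)})Q^{(2)}.$$
We recall two of its properties from \cite{Dr}, with their proofs.

\begin{lemma}\label{drinfeld}
Let $\chi$ be the character of an $A$-module. Then $\Phi(\chi)$ is central, and $\Phi(\chi p)=\Phi(\chi)\Phi(p)$ for all $p\in A^*$.
\end{lemma}

\begin{proof}
Since $Q$ commutes with $\Delta(A)$, $\chi$ is a trace and $\mathcal S^2=\id$,
\begin{align*}
a\Phi(\chi)&=\chi(\mathcal S(a_1)a_2Q^{(1)})\,a_3Q^{(2)}=\chi(\mathcal S(a_1)Q^{(1)}a_2)\,Q^{(2)}a_3\\
&=\chi(Q^{(1)}a_2\mathcal S(a_1))\,Q^{(2)}a_3=\Phi(\chi)a.
\end{align*}
By (QT1) and (QT2), $(\Delta\otimes\id)(Q)=R_{32}Q_{13}R_{23}$. Applying $\chi$ to the first factor gives $R_{21}(1\otimes\Phi(\chi))R=(1\otimes\Phi(\chi))Q$. Now apply $p\otimes\id$.
\end{proof}

The next result combines the modularity criterion of Brugui\`eres \cite{Br} and M\"uger \cite{Mu} with the divisibility theorem of Etingof and Gelaki \cite{EG1}; see also \cite{Sch2}. We give a direct proof. Its last paragraph is the argument of \cite{EG1}, and $A/I$ below is the canonical triangular quotient of \cite{N}, obtained here as a coequalizer.

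\begin{proposition}\label{divides}
Suppose that $k$ is the only triangular quotient of $(A,R)$. Then $(\dim V)^2$ divides $n$ for every simple $A$-module $V$.
\end{proposition}

\begin{proof}
Let $R'=R_{21}^{-1}$, and let $I$ be the ideal generated by the image of $f_R-f_{R'}$. The image of a difference of two Hopf algebra maps is a coideal stable under $\mathcal S$, so $I$ is a Hopf ideal. The elements $R$ and $R'$ agree modulo $A\otimes I$, so $A/I$ is triangular. Hence $I=\ker\epsilon$.

By Lemma \ref{drinfeld} and (F2), $z=\Phi(\lambda)$ is central and $z\Phi(p)=\Phi(\lambda p)=p(1)z$ for all $p\in A^*$. That is, $(1\otimes z)Q=1\otimes z$, or equivalently $(1\otimes z)R=(1\otimes z)R'$. Thus $zI=0$. Since $\epsilon(z)=n$, the element $z/n$ acts on every module as a projection onto the invariants. If $\psi$ and $\psi^*$ are the characters of $V$ and $V^*$, it follows that
\begin{equation}\label{orth}
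(\psi\psi^*)(z)=n\dim\End_A(V)=n.
\end{equation}

For characters $\varphi,\chi$, put $[\varphi,\chi]=\chi(\Phi(\varphi))=(\varphi\otimes\chi)(R_{21}R)$. This pairing is symmetric, because $\varphi\otimes\chi$ is a trace. If $\chi$ is irreducible, then $\Phi(\varphi)$ acts on the corresponding module by the scalar $\omega_\chi(\varphi)=[\varphi,\chi]/\chi(1)$. By Lemma \ref{drinfeld}, $\omega_\chi$ is a ring homomorphism on the $\mathbb Z$-span of the characters. That ring is a finitely generated $\mathbb Z$-module, so the values of $\omega_\chi$ are algebraic integers. Using \eqref{orth} and $\lambda=\sum_\chi\chi(1)\chi$, with $\chi$ running over the irreducible characters, we get
\begin{align*}
n=[\psi\psi^*,\lambda]&=\sum_\chi\chi(1)^2\,\omega_\chi(\psi)\,\omega_\chi(\psi^*)=\sum_\chi[\psi,\chi]\,[\psi^*,\chi]\\
&=(\dim V)^2\sum_\chi\omega_\psi(\chi)\,\omega_{\psi^*}(\chi).
\end{align*}
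So the rational number $n/(\dim V)^2$ is an algebraic integer.
\end{proof}

\section{Application}\label{appl}

\subsection*{Proof of Theorem \ref{main}}
Let $A=H_R$ and $n=\dim A$. By (F1), $n$ is odd and square-free. Hence $(A,R)$ has full rank by Lemma \ref{minimal}, and $A$ is semisimple by Proposition \ref{semisimple}.

A triangular quotient of $(A,R)$ is semisimple, its dimension divides $n$, and it has full rank by Lemma \ref{quotient}. By Proposition \ref{square} its dimension is a square, so it equals $k$. Proposition \ref{divides} now shows that every simple $A$-module has dimension one. Thus $A=k^\Gamma$, where $\Gamma=G(A^*)$.

Since $f_R:k\Gamma\to k^\Gamma$ is an algebra isomorphism, $\Gamma$ is abelian. Its order is square-free, so it is cyclic. Write $R=\sum_{s,t}\langle s,t\rangle\,e_s\otimes e_t$. By (QT1) and (QT2), $\langle\,,\,\rangle$ is a bicharacter, and it is non-degenerate because $f_R$ is bijective.

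A bicharacter on a cyclic group of order $n$ is symmetric, and its values are $n$th roots of unity. Hence $Q=R^2$ and $R^n=1\otimes1$, so that
$$R=Q^{(n+1)/2}.$$
Therefore $R$ commutes with $\Delta(H)$, and $H$ is cocommutative by (QT3). The commutative Hopf algebra $H^*$ has $\mathcal S^2=\id$, so it is semisimple by (F2). It follows that $H=kG$ with $G=G(H)$. In particular, $H$ is semisimple.

For $g\in G$, conjugation by $g\otimes g=\Delta(g)$ fixes $R$. So conjugation by $g$ preserves $A=H_R$, and therefore $G(A)=\widehat\Gamma$, and it leaves $\langle\,,\,\rangle$ invariant. The order and the index of the normal subgroup $\widehat\Gamma$ are coprime, whence $G=\widehat\Gamma\rtimes F$ by the Schur--Zassenhaus theorem. Finally, $\langle s,t\rangle\langle t,s\rangle=\langle s^2,t\rangle$ is non-degenerate, because squaring is an automorphism of $\Gamma$. \qed

\begin{remark}
Writing a symmetric bicharacter of odd order as a power of its square is a standard device; it is used for pointed braided categories in \cite[Lemma 3.3]{BD}. Applied to $R$ itself, it removes the need to study $H$ as an extension of $H_R$. Until its last paragraph, the proof uses only that $\dim H_R$ is odd and square-free. Under this weaker hypothesis $H$ is therefore still a group algebra.
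\end{remark}

\begin{remark}
The semidirect product in Theorem \ref{main} is direct. Indeed, an element $g\in F$ acts on $\Gamma$ by $s\mapsto s^j$ for some $j$. Invariance gives $\langle s^{j^2},t\rangle=\langle s,t\rangle$, so $g^2$ acts trivially by non-degeneracy. Since $g$ has odd order, it acts trivially too.
\end{remark}

\end{document}
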